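\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{que}{Question}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Zn}{{\mathbb Z/(n)}}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Snevily's permutation conjecture]{Pairs with prescribed differences modulo $n$: a proof of Snevily's permutation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prescribed differences, cyclic groups, Latin transversals, Snevily's conjectures}
\subjclass[2020]{11B75, 05B15, 05A05}

\begin{abstract}
We prove the following conjecture, posed by Snevily in 1999. If $k<n$, then any $k$ residues modulo $n$, repetitions allowed, can be added to $1,\ldots,k$ in some order so that the sums are distinct. More generally, for all $k$ and $n$ we determine when these sums can be distributed among the residues as evenly as possible. The proof is combinatorial and gives a polynomial time algorithm. We also show that the permanents arising in the usual algebraic approach to this problem may all vanish when $n$ is composite.
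\end{abstract}

\maketitle

\section{Introduction}

This paper is about systems of pairs with prescribed differences in the cyclic group $\Zn$, where $n$ is arbitrary. We write $[k]=\{1,\ldots,k\}$, and for $k\le n$ we also regard $[k]$ as a subset of $\Zn$. Our main result is the following statement, conjectured by Snevily~\cite{sne1999}, see also~\cite{kesn2002}.

\begin{thm}
\label{main}
Let $0<k<n$ be integers, and let $d_1,\ldots,d_k\in\Zn$ be arbitrary, not necessarily distinct. There is a permutation $\pi$ of $[k]$ for which the residues
$$
d_1+\pi(1),\ d_2+\pi(2),\ \ldots,\ d_k+\pi(k)
$$
are pairwise distinct.
\end{thm}

Thus $k$ consecutive residues can be matched to $k$ distinct residues with any given list of differences. The restriction $k<n$ is needed, since for $k=n$ the sum of the $d_i$ has to be zero.

Several cases of Theorem~\ref{main} were known. M.~Hall~\cite{hall1952} proved that for $k=n$ the zero sum condition is sufficient, which is equivalent to the case $k=n-1$. Alon~\cite{alon2000} settled the case of prime $n$ by the polynomial method, with any $k$-element set in place of $[k]$. For extensions of his theorem to groups whose order has no prime divisor up to $k$, see~\cite{dkss2001,haoning2026}. For general $n$, K\'ezdy and Snevily~\cite{kesn2002} proved the conjecture in the range $2k\le n+1$, using the Combinatorial Nullstellensatz and a case of the Dyson identity.

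Theorem~\ref{main} should not be confused with the conjectures from~\cite{sne1999} on transversals in subtables of an addition table. There $[k]$ is replaced by an arbitrary set, but the $d_i$ have to be \emph{distinct}. Those conjectures were proved by Arsovski~\cite{ars2011} for groups of odd order, and by M\"uyesser and Pokrovskiy~\cite{mupo2022} for even order and sufficiently large $k$.

The passage from prime to composite moduli is a common difficulty in problems on prescribed differences. Preissmann and Mischler~\cite{pm2009} showed that the nonzero residues modulo an odd prime can be split into pairs with any given nonzero differences. Karasev and Petrov~\cite{kape2012}, whose paper was the starting point of this work, deduced this from the Dyson identity. For composite moduli they proposed to study a certain permanent of roots of unity. The analogous permanents cannot prove Theorem~\ref{main}, because for $n=6$ they may all be zero.

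Our argument does not depend on the factorization of $n$, and it also works for $k>n$.

\begin{defn}
A sequence of $k$ elements of $\Zn$ is \emph{equidistributed} if every element of $\Zn$ occurs in it either $\lfloor k/n\rfloor$ or $\lceil k/n\rceil$ times.
\end{defn}

\begin{thm}
\label{equi}
Let $k$ and $n$ be positive integers and let $d_1,\ldots,d_k\in\Zn$. A permutation $\pi$ of $[k]$ making the sequence
$$
d_1+\pi(1),\ \ldots,\ d_k+\pi(k)
$$
equidistributed exists if and only if $n\nmid k$ or $d_1+\dots+d_k=0$. When it exists, it can be found in time polynomial in $n+k$.
\end{thm}

For $k<n$ this is Theorem~\ref{main}, and for $k=n$ it is Hall's theorem for cyclic groups. We also obtain a complete answer for progressions in any group.

\begin{thm}
\label{group}
Let $G$ be a group, let $g\in G$ have order at least $k$ (possibly infinite), and let $a_1,\ldots,a_k\in G$. The products $a_ig^{\pi(i)}$ are pairwise distinct for some permutation $\pi$ of $[k]$, with exactly one exception: $g$ has order $k$, and $a_i=hg^{m_i}$ for a common $h\in G$ and integers $m_i$ whose sum is not divisible by $k$.
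\end{thm}

The proof has two steps. In Section~\ref{path-sec} we drop the requirement that the first members of the pairs are consecutive, and prove an exchange property for the solutions of this relaxed problem. The operation used there is essentially the chain of replacements from Hall's proof~\cite{hall1952}, written as the reversal of a path. It lets us insert any residue we like, but we cannot choose the residue that is removed in return. In Section~\ref{compr-sec}, which contains the main new idea, we show that suitably chosen exchanges nevertheless produce a segment. The theorems are deduced in Section~\ref{proof-sec}. Section~\ref{alg-sec} discusses the algebraic approach, and Section~\ref{que-sec} contains an open question.

\section{Reversal of paths}
\label{path-sec}

Throughout this section $d_1,\ldots,d_k\in\Zn$ are fixed, and
$$
k=qn+s,\qquad q\ge 0,\quad 0<s<n.
$$
A reader interested only in Theorem~\ref{main} may put $q=0$ and $s=k$.

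\begin{defn}
A \emph{placement} is any sequence $(x_1,\ldots,x_k)$ of elements of $\Zn$. Its \emph{multiplicities} are the functions on $\Zn$ given by
$$
\alpha(z)=|\{i : x_i=z\}|,\qquad \beta(z)=|\{i : x_i+d_i=z\}|.
$$
A placement is \emph{balanced} if $\alpha$ and $\beta$ take only the values $q$ and $q+1$. The \emph{type} of a balanced placement is the pair $(X,Y)$, where
$$
X=\{z:\alpha(z)=q+1\},\qquad Y=\{z:\beta(z)=q+1\}.
$$
\end{defn}

The values of $\alpha$ sum to $k$, and so do the values of $\beta$. Hence $|X|=|Y|=s$. Let $\delta_z$ be the indicator function of a point $z\in\Zn$.

\begin{lem}
\label{reverse}
Consider a placement with multiplicities $\alpha,\beta$, and let $a,b\in\Zn$ satisfy $\alpha(a)<\beta(b)$. Then there are $a',b'\in\Zn$ with
$$
a'+b'=a+b,\qquad a'\ne a,\qquad \alpha(a')>\beta(b'),
$$
and a placement with multiplicities
$$
\alpha+\delta_a-\delta_{a'},\qquad \beta-\delta_b+\delta_{b'}.
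$$
\end{lem}

\begin{proof}
Put $c=a+b$. Form a directed graph on the vertex set $\Zn$, with loops and multiple arcs allowed, by drawing for each $i\in[k]$ the arc
$$
x_i\longrightarrow c-x_i-d_i.
$$
A vertex $z$ has out-degree $\alpha(z)$ and in-degree $\beta(c-z)$. In particular, at $a$ the in-degree exceeds the out-degree.

Let $R$ be the set of vertices from which $a$ can be reached by a directed path, including $a$ itself. No arc enters $R$ from outside, so the sum of out-degrees over $R$ is at least the sum of in-degrees over $R$. Therefore at some $a'\in R$, necessarily different from $a$, the out-degree exceeds the in-degree. With $b'=c-a'$ this means $\alpha(a')>\beta(b')$.

Take a simple directed path from $a'$ to $a$. For every $i$ whose arc lies on this path, replace $x_i$ by $c-x_i-d_i$. Since
$$
c-(c-x_i-d_i)-d_i=x_i,
$$
the graph of the new placement, for the same $c$, is the old graph with this path reversed. The degrees change only at the two ends of the path. At $a$ the out-degree grows by one and the in-degree drops by one, while at $a'$ the opposite happens. This gives the stated multiplicities.
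\end{proof}

The lemma also holds with the roles of $\alpha$ and $\beta$ interchanged: apply it to the placement $(x_i+d_i)$ and the differences $-d_i$.

\begin{lem}
\label{balanced}
A balanced placement exists.
\end{lem}

\begin{proof}
Choose a placement minimizing
$$
E=\sum_{z\in\Zn}\bigl(\alpha(z)^2+\beta(z)^2\bigr).
$$
Suppose that $\beta(b)\ge\alpha(a)+2$ for some $a$ and $b$, and apply Lemma~\ref{reverse}. We have $a'\ne a$ and $b'\ne b$, so $E$ changes by
$$
4-2\bigl(\beta(b)-\alpha(a)\bigr)-2\bigl(\alpha(a')-\beta(b')\bigr)\le -2.
$$
This contradicts the minimality. The inequality $\alpha(a)\ge\beta(b)+2$ is excluded in the same way. Thus
$$
|\alpha(a)-\beta(b)|\le 1\quad\text{for all } a,b\in\Zn.
$$
The average of $\beta$ lies strictly between $q$ and $q+1$, so $\beta$ takes a value at most $q$ and a value at least $q+1$. It follows that $q\le\alpha(a)\le q+1$ for every $a$. By symmetry the same holds for $\beta$.
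\end{proof}

\begin{defn}
An \emph{exchange family} is a nonempty family $\mathcal S$ of pairs $(X,Y)$ of $s$-element subsets of $\Zn$ with the following property. For every $(X,Y)\in\mathcal S$, every $a\notin X$, and every $b\in Y$, there are $a'\in X$ and $b'\notin Y$ such that $a'+b'=a+b$ and
$$
\bigl((X\setminus\{a'\})\cup\{a\},\ (Y\setminus\{b\})\cup\{b'\}\bigr)\in\mathcal S.
$$
\end{defn}

\begin{lem}
\label{exchange}
The types of balanced placements form an exchange family.
\end{lem}

\begin{proof}
The family is nonempty by Lemma~\ref{balanced}. Consider a balanced placement of type $(X,Y)$, and let $a\notin X$ and $b\in Y$. Then $\alpha(a)=q$ and $\beta(b)=q+1$, so Lemma~\ref{reverse} applies. The inequality $\alpha(a')>\beta(b')$ forces $\alpha(a')=q+1$ and $\beta(b')=q$, that is, $a'\in X$ and $b'\notin Y$. Hence the new placement is balanced and has the required type.
\end{proof}

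\section{Compression to a segment}
\label{compr-sec}

In this section we use only the definition of an exchange family. The idea is as follows. Suppose that $X$ contains all of $[\ell]$ except one point $a$, and we insert $a$. If the removed point $a'$ again lies in $[\ell]$, then the hole has merely moved from $a$ to $a'$. At the same time, however, an element of $Y$ \emph{of our choice} has moved by $a-a'$. We choose this element so that the points of $Y$ are pressed together, which cannot go on forever.

To measure the progress, for a set $W$ of $\ell$ integers and an integer $a\in[\ell]$ put
$$
\Phi(W,a)=\sum_{\substack{u,v\in W\\ u<v}}(v-u)\ +\ (a-1)(\ell-a).
$$
This is a non-negative integer.

\begin{lem}
\label{potential}
Let $W$ be a set of $\ell$ integers, let $a,a'\in[\ell]$ be distinct, and let $w$ be the $a$-th largest element of $W$. Suppose that $w'=w+a-a'$ does not belong to $W$, and put $W'=(W\setminus\{w\})\cup\{w'\}$. Then
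$$
\Phi(W',a')\le\Phi(W,a)-|a-a'|.
$$
\end{lem}

\begin{proof}
The statement is invariant under the substitution of $-W$, $\ell+1-a$, $\ell+1-a'$ for $W$, $a$, $a'$. So we may assume that $t=a-a'$ is positive.

Put $W_0=W\setminus\{w\}$ and $f(u)=\sum_{v\in W_0}|u-v|$. For an integer $u$ we have
$$
f(u+1)-f(u)=2\,|\{v\in W_0: v\le u\}|-(\ell-1).
$$
Exactly $\ell-a$ elements of $W_0$ are smaller than $w$. The elements of $W_0$ are distinct integers different from $w$, so for $j\ge0$ at most $\ell-a+j$ of them are less than or equal to $w+j$. Hence the first summand of $\Phi$ changes by
$$
f(w+t)-f(w)\le\sum_{j=0}^{t-1}(\ell+1-2a+2j)=t(\ell-2a+t).
$$
The second summand changes by
$$
(a-t-1)(\ell-a+t)-(a-1)(\ell-a)=t(2a-\ell-t-1).
$$
The total change is at most $-t$.
\end{proof}

\begin{lem}
\label{segment}
Let $0<s<n$. Every exchange family $\mathcal S$ contains a pair $(X,Y)$ with $X=[s]$.
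\end{lem}

\begin{proof}
We show by induction on $\ell=0,1,\ldots,s$ that $[\ell]\subseteq X$ for some $(X,Y)\in\mathcal S$. For $\ell=0$ this holds because $\mathcal S$ is nonempty. Suppose that it holds for $\ell-1$ and fails for $\ell$.

Call a quadruple $(X,Y,W,a)$ a \emph{state} if
\begin{enumerate}
\item $(X,Y)\in\mathcal S$;
\item $a\in[\ell]$ and $[\ell]\setminus\{a\}\subseteq X$;
\item $W$ is a set of $\ell$ integers whose residues modulo $n$ are distinct and lie in $Y$.
\end{enumerate}
There is a state with $a=\ell$, by the induction hypothesis and because $|Y|=s\ge\ell$. Choose a state with the least value of $\Phi(W,a)$. Since the claim fails for $\ell$, we have $a\notin X$.

Let $w$ be the $a$-th largest element of $W$, and let $b\in Y$ be its residue. The exchange property gives $a'\in X$ and $b'=b+a-a'\notin Y$ such that the pair
$$
X'=(X\setminus\{a'\})\cup\{a\},\qquad Y'=(Y\setminus\{b\})\cup\{b'\}
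$$
belongs to $\mathcal S$. If $a'\notin[\ell]$, then $[\ell]\subseteq X'$, contrary to our assumption. So $a'$ is represented by an integer in $[\ell]\setminus\{a\}$, which we denote by the same letter, and $[\ell]\setminus\{a'\}\subseteq X'$.

The integer $w'=w+a-a'$ has residue $b'\notin Y$. Therefore it is not congruent to any element of $W$, and the elements of $W'=(W\setminus\{w\})\cup\{w'\}$ have distinct residues lying in $Y'$. Thus $(X',Y',W',a')$ is a state. By Lemma~\ref{potential} we have $\Phi(W',a')<\Phi(W,a)$, which contradicts the choice of the state.
\end{proof}

\section{The proofs of Theorems~\ref{main}, \ref{equi}, and~\ref{group}}
\label{proof-sec}

We start with Theorem~\ref{equi}, which contains Theorem~\ref{main}. The case $n=1$ is trivial, so let $n\ge2$.

First let $k=qn+s$ with $0<s<n$. By Lemmas~\ref{exchange} and~\ref{segment} there is a balanced placement $(x_1,\ldots,x_k)$ with $X=[s]$. In it the residues $1,\ldots,s$ occur $q+1$ times each, and all other residues occur $q$ times each. The same is true for the sequence $1,2,\ldots,k$. Hence there is a permutation $\pi$ of $[k]$ with $\pi(i)\equiv x_i\pmod n$ for all $i$. The sequence $d_i+\pi(i)$ is equidistributed, because $\beta$ takes only the values $q$ and $q+1$.

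Now let $n\mid k$. An equidistributed sequence contains every residue exactly $k/n$ times, so its sum equals $1+2+\dots+k$ in $\Zn$. This shows that the condition $d_1+\dots+d_k=0$ is necessary. Suppose it holds. Apply the case already proved to $d_1,\ldots,d_{k-1}$, obtaining a permutation $\pi$ of $[k-1]$. Among the sums $d_i+\pi(i)$ with $i<k$, one residue $z$ occurs $k/n-1$ times and every other residue occurs $k/n$ times. Therefore
$$
z=\sum_{j=1}^k j-\sum_{i=1}^{k-1}\bigl(d_i+\pi(i)\bigr)=k+d_k,
$$
and it remains to put $\pi(k)=k$.

To obtain the algorithm, we replace both minimizations by descents. An application of Lemma~\ref{reverse} is a search in a graph with $n$ vertices and $k$ arcs. Any placement has $E\le 2k^2$, so at most $k^2$ steps from the proof of Lemma~\ref{balanced} make it balanced. Then for $\ell=1,\ldots,s$ in turn we start with $a=\ell$ and $W\subseteq\{0,\ldots,n-1\}$, and repeat the step from the proof of Lemma~\ref{segment} until $[\ell]\subseteq X$. Initially $\Phi\le\binom{\ell}{2}n$, and every step except the last one decreases $\Phi$. In total Lemma~\ref{reverse} is applied $O(k^2+ns^3)$ times. This completes the proof of Theorems~\ref{equi} and~\ref{main}.

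We turn to Theorem~\ref{group}. Let $n$ be the order of $g$. Fix a representative in each left coset of $\langle g\rangle$, and write $a_i=h_ig^{m_i}$, where $h_i$ is one of the representatives and $m_i\in\mathbb Z$. The equality $a_ig^{\pi(i)}=a_jg^{\pi(j)}$ holds exactly when
$$
h_i=h_j\quad\text{and}\quad m_i+\pi(i)\equiv m_j+\pi(j)\pmod n,
$$
where for infinite $n$ the congruence means equality. If $n>k$, we apply Theorem~\ref{main} to $m_1,\ldots,m_k$, with modulus $n$ if $n$ is finite and with modulus $k+1$ otherwise.

Suppose that $n=k$ and the $h_i$ are not all equal. Group the indices according to the value of $h_i$, and cut $[k]$ into segments whose lengths are the sizes of the groups. Every group has fewer than $n$ elements. Theorem~\ref{main} clearly remains true for any translate of the segment, so it applies to each group separately.

Finally, suppose that $n=k$ and all $h_i$ are equal. By Theorem~\ref{equi} the required permutation exists if and only if $k$ divides $m_1+\dots+m_k$. This condition does not depend on the choice of the representative, and Theorem~\ref{group} follows.

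\begin{rem}
If the $a_i$ are distinct, the exception in Theorem~\ref{group} occurs exactly when they form a coset of $\langle g\rangle$ and $k$ is even. So Snevily's conjecture on subtables for cyclic groups of even order holds for every $k$, provided the rows or the columns form an arithmetic progression.
\end{rem}

\section{Some remarks on the algebraic approach}
\label{alg-sec}

Let us see what the method of roots of unity from~\cite{dkss2001,kape2012} gives for Theorem~\ref{main}. Let $\zeta\in\mathbb C$ be a primitive $n$-th root of unity, and let $t_1,\ldots,t_k\in\Zn$ be distinct. Expanding the determinants and changing the order of summation, we get
\begin{equation}
\label{per-det}
\sum_\pi\sign\pi\cdot\det\bigl(\zeta^{(d_i+\pi(i))t_j}\bigr)_{i,j=1}^k=\per\bigl(\zeta^{d_it_j}\bigr)_{i,j=1}^k\cdot\det\bigl(\zeta^{it_j}\bigr)_{i,j=1}^k.
\end{equation}
A summand on the left vanishes unless the residues $d_i+\pi(i)$ are distinct. The last determinant is nonzero by the Vandermonde formula. So it would be enough to find $t_1,\ldots,t_k$ for which the permanent is nonzero.

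For a prime power $n$ this can be done. Extend the given sequence to $d_1,\ldots,d_n$ with zero sum. The permanent of the $n\times n$ matrix $(\zeta^{d_it})$ is a positive multiple of the coefficient at $u_{d_1}\cdots u_{d_n}$ in the circulant determinant
$$
\prod_{t\in\Zn}\ \sum_{d\in\Zn}\zeta^{dt}u_d.
$$
By a theorem of Thomas~\cite{tho2004}, for a prime power $n$ every monomial $u_{d_1}\cdots u_{d_n}$ with $\sum d_i=0$ has a nonzero coefficient here. Expansion of the permanent along the first $k$ rows then gives the required $t_1,\ldots,t_k$.

For general $n$ it cannot be done. Take $n=6$, $k=5$, and the differences $0,0,1,3,3$; this example comes from a known cancellation in the circulant determinant of order six. If the five sums are distinct, then adding them up shows that the omitted residue is $5$. So the number $5$ receives the difference $1$ or $3$, and in each case the rest is forced. The two solutions are
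$$
\begin{aligned}
(1,2,3,4,5)+(3,0,0,3,1)&=(4,2,3,1,0),\\
(1,2,3,4,5)+(0,1,3,0,3)&=(1,3,0,4,2).
\end{aligned}
$$
Each comes from four permutations $\pi$. The right-hand sides are orderings of the same set, with $9$ and $4$ inversions respectively, so their contributions to~(\ref{per-det}) cancel. Hence the permanent is zero for every choice of distinct $t_1,\ldots,t_5$, although solutions exist.

\section{A question on arbitrary subsets of $\Zn$}
\label{que-sec}

For composite $n$ one cannot replace $[k]$ in Theorem~\ref{main} by an arbitrary set $A$ of size $k$. For example, let $A$ be a subgroup, and let the $d_i$ be elements of $A$ with nonzero sum. Our proof uses the segment in an essential way in Lemma~\ref{potential}, and we do not know whether cosets are the only source of such examples.

\begin{que}
Let $d_1,\ldots,d_k\in\Zn$, and let $H$ be the subgroup generated by all $d_i-d_j$. Suppose that a set $A\subseteq\Zn$ of size $k$ contains no coset of $H$. Can the elements of $A$ always be ordered as $x_1,\ldots,x_k$ so that the sums $x_i+d_i$ are pairwise distinct?
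\end{que}

\begin{thebibliography}{99}

\bibitem{alon2000}
N.~Alon. Additive Latin transversals. // Israel J. Math., 117, 2000, 125--130.

\bibitem{ars2011}
B.~Arsovski. A proof of Snevily's conjecture. // Israel J. Math., 182, 2011, 505--508.

\bibitem{dkss2001}
S.~Dasgupta, G.~K\'arolyi, O.~Serra, B.~Szegedy. Transversals of additive Latin squares. // Israel J. Math., 126, 2001, 17--28.

\bibitem{hall1952}
M.~Hall, Jr. A combinatorial problem on abelian groups. // Proc. Amer. Math. Soc., 3, 1952, 584--587.

\bibitem{haoning2026}
Y.~Hao, B.~Ning. A proof of the Dasgupta--K\'arolyi--Serra--Szegedy conjecture. // \href{https://arxiv.org/abs/2612.04436}{arXiv:2612.04436}, 2026.

\bibitem{kape2012}
R.N.~Karasev, F.V.~Petrov. Partitions of nonzero elements of a finite field into pairs. // Israel J. Math., 192, 2012, 143--156.

\bibitem{kesn2002}
A.E.~K\'ezdy, H.S.~Snevily. Distinct sums modulo $n$ and tree embeddings. // Combin. Probab. Comput., 11(1), 2002, 35--42.

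\bibitem{mupo2022}
A.~M\"uyesser, A.~Pokrovskiy. A random Hall--Paige conjecture. // \href{https://arxiv.org/abs/2204.09666}{arXiv:2204.09666}, 2022.

\bibitem{pm2009}
E.~Preissmann, M.~Mischler. Seating couples around the King's table and a new characterization of prime numbers. // Amer. Math. Monthly, 116(3), 2009, 268--272.

\bibitem{sne1999}
H.S.~Snevily. The Cayley addition table of $\mathbb Z_n$. // Amer. Math. Monthly, 106(6), 1999, 584--585.

\bibitem{tho2004}
H.~Thomas. The number of terms in the permanent and the determinant of a generic circulant matrix. // J. Algebraic Combin., 20, 2004, 55--60.

\end{thebibliography}
\end{document}
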